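\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{C}P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}
\title[Hermitian distance degree]{The maximal Hermitian distance degree of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We count the critical points of the distance from a point of $\CC^k$ to a complex algebraic curve. For a general plane curve of degree $d$, topology forces about $d^2$ of them and B\'ezout's theorem allows about $d^4$. We prove that the maximal number has order $d^3$. More generally, for curves of degree $d$ and genus $g$ it has order $d(d+g)$, uniformly in $d$, $g$ and $k$. The upper bound comes from the generalized Thom conjecture in the symmetric square of the curve, and the lower bound from an explicit construction.
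\end{abstract}
\maketitle

\section{Introduction}
Let $C\subset\CC^k$, $k\ge 2$, be a reduced algebraic curve and let $\xi\in\CC^k$. On the smooth part of $C$ we consider the function
\[\rho_\xi(z)=|z_1-\xi_1|^2+\dots+|z_k-\xi_k|^2.\]
Its critical points are the feet of the perpendiculars dropped from $\xi$ to $C$. We write $N(C,\xi)$ for the number of nondegenerate critical points, and we ask how large it can be.

For a real plane curve of degree $d$ the analogous number is at most $d^2$; this is the first instance of the Euclidean distance degree of \cite{DHOST}. For a complex curve the critical equation involves conjugation, and there are two counts, which lie far apart. Counting with signs, one gets $d(d-2)$ for a general plane curve (see \cite[Section~3]{Bo}, where it is noted that the actual number may be larger). Treating $z$ and $\bar z$ as independent variables, one gets the upper bound $d^2(d-1)^2+d^2$. The second approach was developed by Furch\`i \cite{Fu}. He calls the set of generic values of $N(C,\xi)$ the \emph{Hermitian distance degree} of $C$, bounds it by the number of solutions of the complexified equations, and observes that this bound is seldom attained. As far as we know, the order of growth of the maximum has not been determined, and no family of curves with more than quadratic growth has been given.

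We show that neither count has the right order. If $N(d)$ is the maximum of $N(C,\xi)$ over plane curves of degree $d\ge3$, then
\[\Bigl(\frac1{256}-o(1)\Bigr)d^3\le N(d)\le 2d^3+2d^2-9d\]
(Corollary~\ref{cor:plane}). If $N(d,g)$ is the maximum over irreducible curves of degree $d$ and genus $g$, in spaces of any dimension, then for $d\ge 94$ and every possible $g$
\[\frac{1}{3072}\,d(d+g)\le N(d,g)\le 12\,d(d+g)\]
(Theorem~\ref{thm:main}). The second lower bound is reached by plane curves, and by their local minima alone. We determine the order of growth, but not the best constants.

The upper bound belongs to the study of equations of the form $p=\bar q$. Khavinson and Neumann \cite{KN} used complex dynamics to show that $p(t)=\bar t$ has at most $5n-5$ solutions if $p$ is a rational function of degree $n\ge2$, although B\'ezout's bound is quadratic. Recently Lundberg, Rosen and Zhang \cite{LRZ} bounded the number of zeros of a polynomial in $t$ and $\bar t$ topologically. They turn the complexified zero set into a surface in $\PP^2$ and apply the Thom conjecture, proved in \cite{KM}. (Such genus bounds were applied to real algebraic curves by Mikhalkin \cite{Mik}.) The idea of Section~\ref{sec:coin} is theirs, and for plane curves their argument would already give a cubic upper bound. To deal with an arbitrary $\CC^k$ and to see the genus, we replace $\PP^2=\Sym^2\PP^1$ by the symmetric square of any Riemann surface, and we let the complexified curve be singular (Proposition~\ref{prop:coin}).

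For the lower bound we need about $d^3$ critical points, while the equation has only about $d^2$ coefficients. An excess of this kind is known from the harmonic polynomials of Wilmshurst \cite{Wi}. In Section~\ref{sec:harm} we construct a harmonic polynomial of degree about $d$ with about $d$ almost vertical nodal lines, each of which oscillates about $d$ times. In Section~\ref{sec:lower} we turn the oscillations into local minima of the distance, and a cyclic symmetry multiplies their number by $d$ without raising the degree.

\begin{convention}
The degree of an affine curve is the degree of its projective closure, and the genus is always the geometric genus. Riemann surfaces are compact and connected. We write $\bar Y$ for a Riemann surface $Y$ with the opposite complex structure, and so with the opposite orientation. The degree of a nonconstant antiholomorphic map is its number of sheets.
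\end{convention}

\section{Critical points of the distance function}
The critical set of $\rho_\xi$ is semialgebraic and nondegenerate critical points are isolated in it, so $N(C,\xi)$ is finite. Let $N_0(C,\xi)$ be the number of nondegenerate local minima. We shall use two standard facts.
\begin{itemize}
\item[(M1)] For almost every $\xi$, all critical points of $\rho_\xi$ on the smooth part of $C$ are nondegenerate \cite[Theorem~6.6]{Mil}.
\item[(M2)] A nondegenerate critical point survives, with its index, a small change of $\xi$. For a plane curve it also survives a small change of the reduced equation among polynomials of bounded degree. This is the implicit function theorem.
\end{itemize}
In particular, $\max_\xi N(C,\xi)$ is the largest element of the Hermitian distance degree of $C$.

If $t$ is a local coordinate at a smooth point of $C$, then
\begin{equation}\label{eq:crit}
\frac{\partial\rho_0}{\partial t}=\sum_{i=1}^k z_i'(t)\,\overline{z_i(t)}.
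\end{equation}
The critical points of $\rho_0$ are the zeros of \eqref{eq:crit}. The nondegenerate ones are the \emph{transverse} zeros, that is, the zeros at which the real differential is invertible.

The next lemma is the signed count mentioned in the introduction.
\begin{lemma}[compare {\cite[Sections~2 and~3]{Bo}}]\label{lem:euler}
Let $C$ be a plane curve of degree $d$ whose projective closure is smooth and transverse to the line at infinity. If $\rho_\xi$ is a Morse function on $C$, then
\[N(C,\xi)=2N_0(C,\xi)+d(d-2).\]
\end{lemma}
\begin{proof}
The function $\rho_\xi$ is proper, bounded below and subharmonic. So it has only minima and saddles, and the number of minima minus the number of saddles is $\chi(C)=2-(d-1)(d-2)-d=-d(d-2)$.
\end{proof}

\section{Coincidences of holomorphic and antiholomorphic maps}\label{sec:coin}
The only deep result we need is the generalized Thom conjecture.
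\begin{theorem}[see \cite{MST}, and also \cite{KM,OS}]\label{thm:thom}
Let $D$ be a smooth connected complex curve in a smooth projective surface, with $D\cdot D\ge0$. Every smoothly embedded closed connected oriented surface homologous to $D$ has genus at least that of $D$.
\end{theorem}

Let $Y$ be a Riemann surface of genus $\gamma$. Let $S=\Sym^2Y$, a smooth projective surface, and let $\pi\colon Y\times Y\to S$ be the quotient map. For $y\in Y$ the curve $Y_y=\pi(Y\times\{y\})$ is isomorphic to $Y$; we denote its homology class by $x$. Two distinct curves $Y_y$, $Y_{y'}$ meet transversally at one point. Together with the adjunction formula this gives
\begin{equation}\label{eq:x}
x\cdot x=1,\qquad K_S\cdot x=2\gamma-3.
\end{equation}
The divisor $Y_y$ is ample, because $\pi$ is finite and $\pi^*Y_y=Y\times\{y\}+\{y\}\times Y$.

\begin{lemma}\label{lem:genus}
Let $Z$ be a closed connected oriented surface of genus $h$. Let $f\colon Z\to S$ be an immersion whose only multiple points are transverse double points, $\delta_+$ of them positive. If $f_*[Z]=\pm\ell x$ with $\ell\ge\max(1,2\gamma)$, then
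\[2h-2+2\delta_+\ge \ell^2+(2\gamma-3)\ell.\]
\end{lemma}
\begin{proof}
Take a complete linear system of degree $\ell$ on $Y$. It has no base points, since $\ell\ge2\gamma$. To its member $y_1+\dots+y_\ell$ we assign the divisor $Y_{y_1}+\dots+Y_{y_\ell}$ on $S$. These divisors are parametrized by a projective space, so they are linearly equivalent, and they have no common point. By Bertini's theorem they are linearly equivalent to a smooth curve $D$, which is connected because it is ample. By \eqref{eq:x}, the genus of $D$ satisfies $2g(D)-2=\ell^2+(2\gamma-3)\ell$.

Reversing the orientation of $Z$ does not change the signs of the double points, so assume that $f_*[Z]=\ell x$. At each positive double point replace the two discs by an annulus. This raises the genus by one and preserves the class. The negative double points are removed by blowing up, as in \cite{FS}. After an ambient isotopy such a point lies off $D$, and in local holomorphic coordinates its two sheets are the two axes, exactly one of them with the complex orientation. The blow-up separates the sheets and changes the class by $-E+E=0$, where $E$ is the exceptional class. We obtain an embedded connected surface of genus $h+\delta_+$, homologous to $D$, in a blow-up of $S$. Theorem~\ref{thm:thom} gives $h+\delta_+\ge g(D)$.
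\end{proof}

Now consider the complex surface $W=Y\times\bar Y$. It is the same smooth manifold as $Y\times Y$, with the \emph{opposite} orientation. Let $\Delta\subset W$ be the diagonal and let $\tau(y,y')=(y',y)$. The involution $\tau$ is antiholomorphic on $W$. The classes $A=[Y\times\{y\}]$ and $B=[\{y\}\times\bar Y]$ satisfy
\begin{equation}\label{eq:AB}
\begin{gathered}
A\cdot A=B\cdot B=0,\qquad A\cdot B=1\quad\text{in }W,\\
\tau_*A=-B,\qquad \tau_*B=-A,\qquad \pi_*A=x,\qquad \pi_*B=-x.
\end{gathered}
\end{equation}
A holomorphic map to $W$ is a pair made of a holomorphic and an antiholomorphic map to $Y$. It meets $\Delta$ where the two maps coincide.

\begin{proposition}\label{prop:coin}
Let $Z$ be a Riemann surface of genus $h$ and let $\phi\colon Z\to W$ be a holomorphic map, injective outside a finite set. Suppose that $\phi_*[Z]=mA+nB$, where $|n-m|\ge\max(1,2\gamma)$. Then the number of points of $Z$ at which $\phi$ meets $\Delta$ transversally is at most
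\[2mn+2h-2+(3-2\gamma)|n-m|.\]
\end{proposition}
\begin{proof}
\underline{\emph{Outline of the proof.}} In Step~1 we move $\phi$ into general position, keeping it holomorphic wherever a sign has to be computed. In Step~2 we project it to an immersion into $S$. In Step~3 we count the positive double points of this immersion: the more coincidences there are, the fewer positive double points. In Step~4 we apply Lemma~\ref{lem:genus}.

\smallskip
\noindent\underline{\emph{Step 1.}} We construct a smooth map $\psi\colon Z\to W$, arbitrarily $C^1$-close to $\phi$, with the following properties.
\begin{itemize}
\item[(P1)] $\psi$ is an immersion transverse to $\Delta$.
\item[(P2)] If $z\ne z'$ and $\psi(z)=\psi(z')$, or if $z\neq z'$ and $\psi(z)=\tau\psi(z')$, then $\psi(z)\notin\Delta$ and the two sheets meet transversally.
\item[(P3)] $\psi$ is holomorphic near $\psi^{-1}(\Delta)$ and near all the points $z,z'$ occurring in (P2).
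\end{itemize}

The map $\tau\phi\colon\bar Z\to W$ is holomorphic, and by \eqref{eq:AB} its class is $nA+mB$. As $m\neq n$, the irreducible curves $\phi(Z)$ and $\tau\phi(Z)$ are distinct. Call $z\in Z$ \emph{special} for a map $\psi$ if $d\psi(z)$ is not injective, or $\psi(z)\in\tau\psi(Z)$, or $\psi(z)=\psi(z')$ for some $z'\ne z$. Points of $\psi^{-1}(\Delta)$ are special. The map $\phi$ has finitely many special points.

Surround these points by disjoint coordinate discs $D_i$, each mapped by $\phi$ into a holomorphic chart of $W$. Choose smaller concentric open discs $D_i'$, and cutoff functions $\chi_i$ supported in $D_i$ and equal to $1$ on $D'_i$. In the chosen coordinates put
\[\psi(t)=\phi(t)+\chi_i(t)(a_i+b_it),\qquad a_i,b_i\in\CC^2,\]
and put $\psi=\phi$ elsewhere. Then $\psi$ is holomorphic on $U=\bigcup D_i'$.

If the parameters $a_i,b_i$ are small, all special points of $\psi$ lie in $U$. Otherwise, letting the parameters tend to zero, we would find special points $z_j\notin U$ converging to some $z\notin U$, and $z$ would be special for $\phi$. The only case to check is that of $\psi(z_j)=\psi(z_j')$ with $z_j'\neq z_j$ and $z_j'\to z$; in this case $d\phi(z)$ cannot be injective. This proves (P3).

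For distinct $z,z'\in U$, each of $\psi'(z)$, $\psi(z)$ and $(\psi(z),\psi(z'))$ is a submersive function of the parameters. By parametric transversality, for almost all parameters $\psi'$ has no zeros on $U$, the map $\psi|_U$ is transverse to $\Delta$, and $\psi\times\psi$, restricted to pairs of distinct points of $U$, is transverse to the submanifolds
\[\{(w,w)\colon w\in W\},\qquad\{(w,\tau w)\colon w\in W\},\qquad\{(w,w)\colon w\in\Delta\}\]
of $W\times W$. The last one has real codimension $6$, so it is avoided. This gives (P1) and (P2).

Let $N'=\#\psi^{-1}(\Delta)$. Transverse intersections survive small perturbations, so it is enough to bound $N'$.

\smallskip
\noindent\underline{\emph{Step 2.}} Let $f=\pi\psi$. Off $\Delta$ the map $\pi$ is a local diffeomorphism. Near a point of $\psi^{-1}(\Delta)$, use the same coordinate on $Y$ in both factors. By (P3) we have
\begin{equation}\label{eq:local}
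\psi(t)=(y_1,y_2)=(at,b\bar t)+O(|t|^2),
\end{equation}
and transversality to $\Delta$ means that $|a|\ne|b|$. The function $y_1+y_2$ is one of the local coordinates on $S$, and the real linear map $t\mapsto at+b\bar t$ is invertible. Hence $f$ is an immersion everywhere.

The pairs $z\neq z'$ with $f(z)=f(z')$ are exactly those in (P2). They are transverse, and so finite in number. A further small perturbation of $f$ separates any triple points without changing the number or the signs of these pairs.

\smallskip
\noindent\underline{\emph{Step 3.}} Off $\Delta$, the map $\pi\colon W\to S$ reverses orientation. If $\psi(z)=\psi(z')$, the two sheets are complex curves in $W$ with their complex orientations. They meet positively in $W$, and give a negative double point of $f$. If $\psi(z)=\tau\psi(z')$, the two sheets of $f$ lift to $\psi$ near $z$ and to $\tau\psi$ near $z'$. The second lift is antiholomorphic on $Z$. So the lifts meet negatively in $W$, and give a positive double point of $f$.

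Now compute the intersection number of $\psi\colon Z\to W$ with $\tau\psi\colon\bar Z\to W$. Homologically it equals $(mA+nB)\cdot(nA+mB)=m^2+n^2$. Geometrically it counts the ordered pairs $(z,z')$ with $\psi(z)=\tau\psi(z')$. There are $2\delta_+$ such pairs with $z\ne z'$, and they are transverse by (P2). There are $N'$ pairs with $z=z'$. These are transverse as well: by \eqref{eq:local}, in the holomorphic coordinates $(y_1,\bar y_2)$ the two tangent lines are spanned by $(a,\bar b)$ and $(b,\bar a)$, and $|a|^2-|b|^2\neq0$. By (P3) every pair counts positively. Therefore
\begin{equation}\label{eq:count}
N'+2\delta_+=m^2+n^2.
\end{equation}

\smallskip
\noindent\underline{\emph{Step 4.}} By \eqref{eq:AB} we have $f_*[Z]=(m-n)x$. Lemma~\ref{lem:genus} and \eqref{eq:count} give
\[2h-2+m^2+n^2-N'\ge(n-m)^2+(2\gamma-3)|n-m|,\]
which is the required inequality.
\end{proof}

We shall use the proposition in two ways. In the first one $Y$ is the sphere.

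\begin{corollary}\label{cor:functions}
Let $p,q$ be nonconstant meromorphic functions of degrees $m\ne n$ on a Riemann surface $X$ of genus $g$. The equation $p=\bar q$ has at most
\[2mn+2g-2+3|n-m|\]
transverse solutions, that is, points at which $(p,\bar q)$ meets the diagonal of $\PP^1\times\PP^1$ transversally.
\end{corollary}
\begin{proof}
Take $Y=\PP^1$, so that $A$ and $B$ generate $H_2(W)$. The holomorphic map $(p,\bar q)\colon X\to W$ factors through the normalization $Z$ of its image. Let $e$ be the degree of $X\to Z$ and $h$ the genus of $Z$. The class of $Z$ is $(mA+nB)/e$, and a transverse solution on $X$ lies over a transverse solution on $Z$. By Proposition~\ref{prop:coin} the number of transverse solutions is at most $2mn/e+e(2h-2)+3|n-m|$. Finally, $e(2h-2)\le2g-2$ by the Riemann--Hurwitz formula.
\end{proof}

\begin{example}
For $g=0$, $m=1$ and $n\geq2$ the bound is $5n-5$. This is the bound of \cite{KN}, and it is attained \cite{Rh}.
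\end{example}

In the second application $Y$ is the Riemann surface on which we count. This allows a sum with any number of terms, as in \eqref{eq:crit}.

\begin{corollary}\label{cor:sections}
Let $L$ and $M$ be base point free line bundles of degrees $n$ and $m\ge1$ on a Riemann surface $X$ of genus $g$, with $n-m\ge\max(1,2g)$. Let $a_i$ and $b_i$ be holomorphic sections of $L$ and $M$. Then the smooth section $s=\sum_i a_i\otimes\bar b_i$ of $L\otimes\bar M$ has at most
\[4mn+4m(g-1)+n-m\]
transverse zeros.
\end{corollary}
\begin{proof}
Take $Y=X$. The section $s$ is the restriction to $\Delta$ of the holomorphic section $\sum_i a_i(y)\otimes\overline{b_i(y')}$ of the bundle $L\boxtimes\bar M$ on $W$. This bundle is ample and base point free. After a small change of the holomorphic section, which keeps the transverse zeros of $s$, its zero set $Z$ is a smooth connected curve. Every transverse zero of $s$ is then a transverse intersection of $Z$ with $\Delta$.

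We have $[Z]=mA+nB$ and $K_W=(2g-2)(A+B)$. So the genus $h$ of $Z$ satisfies $2h-2=2mn+(m+n)(2g-2)$. Proposition~\ref{prop:coin} gives the bound
\[4mn+(m+n)(2g-2)+(3-2g)(n-m)=4mn+4m(g-1)+n-m.\qedhere\]
\end{proof}

\section{Upper bounds for the number of critical points}
In this section we translate the curve so that $\xi=0$.

\begin{theorem}\label{thm:upper}
Let $C\subset\CC^k$ be an irreducible curve of degree $d\ge3$ and genus $g$. For every $\xi$,
\[N(C,\xi)\le 8d^2+12dg-11d+2g-2\le 12\,d(d+g).\]
\end{theorem}
\begin{proof}
Let $X$ be the normalization of the projective closure of $C$, and let $H$ be the divisor cut on $X$ by the hyperplane at infinity. The functions $z_i$ are sections of $M=\mathcal{O}_X(H)$, which is base point free of degree $m=d$. The forms $dz_i$ are sections of $L=K_X(2H)$. This bundle has degree $n=2g-2+2d\ge2g$, so it is base point free too. Moreover $n-m=2g-2+d\ge\max(1,2g)$.

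By \eqref{eq:crit}, every nondegenerate critical point is a transverse zero of $\sum_i dz_i\otimes\bar z_i$. Corollary~\ref{cor:sections} gives the first inequality. The second follows from $2g\le(d-1)(d-2)$.
\end{proof}

In the plane the critical equation has only two terms, and we get a better constant.

\begin{theorem}\label{thm:upperplane}
Let $C\subset\CC^2$ be a reduced curve of degree $d\ge3$. For every $\xi$,
\[N(C,\xi)\le 2d^3+2d^2-9d.\]
\end{theorem}
\begin{proof}
Let $C=\{F=0\}$. By (M2) we may assume that $0\notin C$ and that the projective closure $X$ is smooth and transverse to the line at infinity. Put
\[p=-\frac{dz_1}{dz_2}=\frac{\partial F/\partial z_2}{\partial F/\partial z_1},\qquad q=\frac{z_2}{z_1}.\]
The function $q$ has degree $d$, because $0\notin C$. The homogenized partial derivatives $\partial F/\partial z_1$ and $\partial F/\partial z_2$ have no common zero on $X$: in $\CC^2$ by smoothness, and at infinity by transversality. So $p$ has degree $d(d-1)$.

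Up to sign, \eqref{eq:crit} is the determinant of the nonzero vectors $(-z_1',z_2')$ and $(\bar z_2,\bar z_1)$, which represent $p$ and $\bar q$ in $\PP^1$. Locally it is therefore the difference of $p$ and $\bar q$, read in a chart, times a nonvanishing factor. Thus every nondegenerate critical point is a transverse solution of $p=\bar q$. Since $2g-2=d(d-3)$, Corollary~\ref{cor:functions} gives
\[N(C,0)\le 2d^2(d-1)+d(d-3)+3d(d-2)=2d^3+2d^2-9d.\qedhere\]
\end{proof}

\begin{example}
B\'ezout's bound $d^2(d-1)^2+d^2$ is the right-hand side of \eqref{eq:count} for this pair $p,q$. For cubics it agrees with Theorem~\ref{thm:upperplane}, both being $45$. For quartics the theorem gives $124$ in place of $160$, and for quintics $255$ in place of $425$.
\end{example}

\section{A harmonic polynomial with oscillating nodal lines}\label{sec:harm}
We shall detect local minima in a way that needs only uniform estimates.

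\begin{definition}
A closed rectangle $Q\subset\CC$ is a \emph{trap} for a continuous real function $\Psi$ if $\min_Q\Psi<\min_{\partial Q}\Psi$.
\end{definition}

A trap has a local minimum of $\Psi$ in its interior. It remains a trap for every function sufficiently close to $\Psi$ uniformly on $Q$.

\begin{lemma}\label{lem:traps}
For every integer $r\ge1$ there are a nonconstant polynomial $P$ of degree at most $16r+8$ and a number $\eta>0$ such that the function
\[\Psi(t)=(\re P(t))^2+\eta\re t\]
has $r(2r+1)$ traps with pairwise disjoint interiors.
\end{lemma}
\begin{proof}
Put $R=r+\frac12$ and $\lambda=1+\cosh\pi R$, and write $t=u+iv$. The entire function $\Phi(t)=\lambda\sin\pi t-i\sinh\pi t$ has real part
\[\re\Phi=\lambda\sin\pi u\cosh\pi v+\cosh\pi u\sin\pi v.\]
The first term vanishes on the vertical lines $u\in\mathbb{Z}$, and the second makes the nodal lines oscillate around them.

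Let $P$ be the Taylor polynomial of $\Phi$ at $0$ of order $a=16R=16r+8$. On the square $|u|,|v|\le R$ we have $|\pi t|\le s$, where $s=\sqrt2\pi R<a/3$. Also $\lambda+1\le e^{\pi R}$, $es/a<0.76$ and $0.76^{16}<e^{-4}$. Hence on this square
\begin{equation}\label{eq:taylor}
|\Phi-P|\le(\lambda+1)\sum_{l>a}\frac{s^l}{l!}\le e^{\pi R}\,\frac{s^a}{a!}\le e^{\pi R}\Bigl(\frac{es}{a}\Bigr)^{16R}<e^{(\pi-4)R}<1.
\end{equation}

Fix an integer $j$ with $|j|\le r$. Then
\[(-1)^j\re\Phi=\lambda\sin\pi(u-j)\cosh\pi v+(-1)^j\cosh\pi u\sin\pi v.\]
At the $2r+2$ points of $\frac12+\mathbb{Z}$ in $[-R,R]$, the function $(-1)^j\sin\pi v$ takes the values $1$ and $-1$ alternately. So there are $r$ points $v_0$ among them such that $[v_0-1,v_0+1]\subset[-R,R]$ and this function equals $1$ at $v_0$ and $-1$ at $v_0\pm1$. For each of them consider the rectangle
\[Q=[j-\tfrac12,j]\times[v_0-1,v_0+1].\]
As $j$ and $v_0$ vary, we get $r(2r+1)$ rectangles with disjoint interiors, all contained in the square.

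On the left side of $Q$ we have $(-1)^j\re\Phi\le-\lambda+\cosh\pi R=-1$. On the top and bottom sides the first term is nonpositive and the second is at most $-1$. At the midpoint $j+iv_0$ of the right side we have $(-1)^j\re\Phi\ge1$. By \eqref{eq:taylor}, the function $(-1)^j\re P$ is negative on the left, top and bottom sides, and positive at $j+iv_0$.

It follows that $\re P$ vanishes at some point $u_0+iv_0$ with $j-\frac12<u_0<j$. At this point $\Psi=\eta u_0<\eta j$. On the right side $\Psi\ge\eta j$. On the other three sides $(\re P)^2\ge\kappa$ for some $\kappa>0$, which we may take to be the same for all the rectangles. With $\eta=2\kappa$ we get $\Psi\ge\kappa+\eta(j-\frac12)=\eta j$ there as well. So every $Q$ is a trap.
\end{proof}

\section{Curves with many local minima}\label{sec:lower}
On the hyperbola $z_1z_2=1$ the distance from the origin is minimal along a whole circle. Near this circle the identity
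\begin{equation}\label{eq:split}
|z_1|^2+|z_2|^2=(|z_1|-|z_2|)^2+2|z_1z_2|
\end{equation}
presents $\rho_0$ as a square plus an almost linear function of $z_1z_2$. This is the shape of $\Psi$.

\begin{proposition}\label{prop:constr}
For all integers $r,\nu\ge1$ there are an irreducible curve $C_0\subset\CC^2$, of degree at most $\max(\nu,32r+16)$ and genus at most $\frac12(\nu-1)(16r+7)$, and a point $\xi$ such that
\[N_0(C_0,\xi)\ge\nu\, r(2r+1).\]
\end{proposition}
\begin{proof}
Take $P$, $\eta$ and $\Psi$ from Lemma~\ref{lem:traps}. For a small $\varepsilon>0$ let $C_0$ be the set of points $(z_1,z_2)$ such that, for some $t\in\CC$,
\begin{equation}\label{eq:curve}
z_1^\nu=1+\nu\varepsilon P(t),\qquad z_1z_2=1+2\eta\varepsilon^2t.
\end{equation}
The second equation expresses $t$ as an affine function of $z_1z_2$. Substituting it in the first one, we get an equation of $C_0$ of degree at most $\max(\nu,2\deg P)$.

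If $\varepsilon$ is small, then $-1/(\nu\varepsilon)$ is not a critical value of $P$, so $1+\nu\varepsilon P$ has simple roots. Its value at $t=-1/(2\eta\varepsilon^2)$ tends to infinity as $\varepsilon\to0$, so we may assume that it is not zero. Then $z_1\ne0$ on $C_0$, and $(z_1,t)$ identifies $C_0$ with the part $z_1\neq0$ of the smooth irreducible curve $z_1^\nu=1+\nu\varepsilon P(t)$. This curve is a $\nu$-fold cover of the $t$-line, branched at most over $\deg P$ points and infinity. By the Riemann--Hurwitz formula its genus is at most $\frac12(\nu-1)(\deg P-1)$.

Fix a disc in the $t$-plane containing all the traps of Lemma~\ref{lem:traps}. For small $\varepsilon$, the part of $C_0$ over this disc consists of $\nu$ disjoint sheets, each parametrized by $t$. On every sheet \eqref{eq:curve} gives, uniformly in $t$,
\begin{gather*}
|z_1|=1+\varepsilon\re P(t)+O(\varepsilon^2),\qquad |z_2|=1-\varepsilon\re P(t)+O(\varepsilon^2),\\
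|z_1z_2|=1+2\eta\varepsilon^2\re t+O(\varepsilon^4).
\end{gather*}
By \eqref{eq:split} we obtain
\[\rho_0=2+4\varepsilon^2\bigl(\Psi(t)+O(\varepsilon)\bigr).\]
So for small $\varepsilon$, each of the $r(2r+1)$ traps of $\Psi$ is a trap for $\rho_0$ on each of the $\nu$ sheets. Fix such an $\varepsilon$. The same is then true of $\rho_\xi$ for all $\xi$ near $0$. By (M1) we can choose $\xi$ so that the resulting $\nu r(2r+1)$ local minima are nondegenerate.
\end{proof}

To prescribe the degree and the genus exactly, we use two classical facts about projective plane curves.
\begin{itemize}
\item[(S1)] Every irreducible curve is a limit of irreducible nodal curves of the same degree and genus (see \cite{AC,Za}, and also \cite{Ha}).
\item[(S2)] Given a nodal curve, possibly reducible, and any set of its nodes, there is an arbitrarily small deformation which smooths these nodes and preserves the others (see \cite{Se,Ta}).
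\end{itemize}

\begin{lemma}\label{lem:adjust}
Let $C_0\subset\CC^2$ be an irreducible curve of degree $d_0\le d$ and genus $g_0\le g$, where $g\le\frac12(d-1)(d-2)$. For every $\xi$ there is an irreducible curve $C\subset\CC^2$ of degree $d$ and genus $g$ with $N_0(C,\xi)\ge N_0(C_0,\xi)$.
\end{lemma}
\begin{proof}
By (M2) it is enough to reach $C$ by arbitrarily small changes of the equation among polynomials of degree at most $d$. By (S1) we may assume that the projective closure of $C_0$ is nodal. Multiply the equation by $d-d_0$ general polynomials of degree one, close to the constant $1$. We get a nodal curve of degree $d$, made of $C_0$ and $d-d_0$ lines. By (S2) we can smooth one intersection point of each line with $C_0$. The result is an irreducible nodal curve of degree $d$ and genus $g_0$, so it has $\frac12(d-1)(d-2)-g_0$ nodes. It remains to smooth $g-g_0$ of them.
\end{proof}

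We can now prove the main result. Recall that $N(d,g)$ is the maximum of $N(C,\xi)$ over all $k\geq2$, all irreducible curves $C\subset\CC^k$ of degree $d$ and genus $g$, and all $\xi\in\CC^k$.

\begin{theorem}\label{thm:main}
For $d\ge94$ and $0\le g\le\frac12(d-1)(d-2)$ we have
\[\frac1{3072}\,d(d+g)\le N(d,g)\le12\,d(d+g).\]
Moreover, there are an irreducible plane curve $C$ of degree $d$ and genus $g$ and a point $\xi$ with $N_0(C,\xi)\ge d(d+g)/3072$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound put
\[r=\Bigl\lfloor\frac{d-16}{32}\Bigr\rfloor,\qquad \nu=\Bigl\lfloor\frac{2g}{d}\Bigr\rfloor+1.\]
Then $\max(\nu,32r+16)\le d$ and $\frac12(\nu-1)(16r+7)\le\frac12\cdot\frac{2g}{d}\cdot\frac d2\le g$. Proposition~\ref{prop:constr} and Lemma~\ref{lem:adjust} give an irreducible plane curve $C$ of degree $d$ and genus $g$ and a point $\xi$ with $N_0(C,\xi)\ge2\nu r^2$.

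Since $d\ge 94$, we have $r\ge(d-47)/32\ge d/64$. From $\nu\ge1$ and $\nu\ge2g/d$ we get $\frac32\nu\ge1+g/d$. Hence
\[2\nu r^2\ge\frac43\cdot\frac{d+g}{d}\cdot\frac{d^2}{4096}=\frac{d(d+g)}{3072}.\qedhere\]
\end{proof}

\begin{remark}
A generic point has a nondegenerate nearest point on the curve if it lies close to a smooth point, so $N(d,g)\geq1$. With a smaller positive constant in the lower bound, the theorem therefore holds for all $d\geq3$. As $\CC^2\subset\CC^k$, it also holds in each fixed dimension $k\ge2$.
\end{remark}

\begin{corollary}\label{cor:plane}
Let $d\ge48$ and $r=\lfloor(d-16)/32\rfloor$. The maximum $N(d)$ of $N(C,\xi)$ over reduced plane curves of degree $d$ satisfies
\[2d\,r(2r+1)+d(d-2)\le N(d)\le2d^3+2d^2-9d.\]
The left-hand side equals $d^3/256+O(d^2)$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:upperplane}. For the lower bound apply Proposition~\ref{prop:constr} with $\nu=d$. Perturb the equation to a general polynomial of degree $d$, and then perturb $\xi$ so that $\rho_\xi$ is a Morse function. By (M2) there are still at least $d\,r(2r+1)$ local minima, and Lemma~\ref{lem:euler} applies.
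\end{proof}

We have not tried to optimize the constants in the construction, and we do not know whether $N(d)/d^3$ has a limit. We also have no control over the critical values at the minima we construct. So it remains open whether a plane curve of degree $d$ can meet one ball in a number of components of order $d^3$. Finally, Theorem~\ref{thm:thom} is a statement about four-manifolds, and the maximal Hermitian distance degree of varieties of higher dimension seems to require a different method.

\begin{thebibliography}{DHOST}
\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.
\bibitem[Bo]{Bo} M.~Borodzik, \emph{Morse theory for plane algebraic curves}, J. Topol. \textbf{5} (2012), 341--365; arXiv:1101.1870.
\bibitem[DHOST]{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. \textbf{16} (2016), 99--149.
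\bibitem[FS]{FS} R.~Fintushel and R.~Stern, \emph{Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.
\bibitem[Fu]{Fu} D.~Furch\`i, \emph{The Hermitian distance degree of an algebraic variety}, arXiv:2510.19461.
\bibitem[Ha]{Ha} J.~Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986), 445--461.
\bibitem[KN]{KN} D.~Khavinson and G.~Neumann, \emph{On the number of zeros of certain rational harmonic functions}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1077--1085.
\bibitem[KM]{KM} P.~Kronheimer and T.~Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. \textbf{1} (1994), 797--808.
\bibitem[LRZ]{LRZ} E.~Lundberg, Z.~Rosen and T.~Zhang, \emph{On the number of zeros of polyanalytic polynomials}, arXiv:2611.13278.
\bibitem[Mik]{Mik} G.~Mikhalkin, \emph{Adjunction inequality for real algebraic curves}, Math. Res. Lett. \textbf{4} (1997), 45--52.
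\bibitem[Mil]{Mil} J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.
\bibitem[MST]{MST} J.~Morgan, Z.~Szab\'o and C.~Taubes, \emph{A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. \textbf{44} (1996), 706--788.
\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{The symplectic Thom conjecture}, Ann. of Math. \textbf{151} (2000), 93--124.
\bibitem[Rh]{Rh} S.~H.~Rhie, \emph{$n$-point gravitational lenses with $5(n-1)$ images}, arXiv:astro-ph/0305166.
\bibitem[Se]{Se} F.~Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Anhang F, Teubner, Leipzig, 1921.
\bibitem[Ta]{Ta} A.~Tannenbaum, \emph{Families of algebraic curves with nodes}, Compositio Math. \textbf{41} (1980), 107--126.
\bibitem[Wi]{Wi} A.~S.~Wilmshurst, \emph{The valence of harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2077--2081.
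\bibitem[Za]{Za} O.~Zariski, \emph{Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes}, Amer. J. Math. \textbf{104} (1982), 209--226.
\end{thebibliography}
\end{document}
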